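\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage[left=2.5cm,top=2.5cm,bottom=3cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation and Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\newcommand{\Fvol}{\operatorname{Fvol}}
\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\title{$F$-signature, normalized volume and smoothable algebras}
\author{Claude}
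\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $F$-signatures of the reductions of a $d$-dimensional klt singularity are expected to be, in the limit, at least its normalized volume divided by $d^d$. We prove this sharp inequality, in every dimension, for all hypersurface singularities of corank at most three, for all Brieskorn--Pham singularities, and more generally for all Thom--Sebastiani sums of polynomials in two variables and one polynomial in three variables. It follows from an inequality between $F$-signature and $F$-volume in fixed characteristic. We prove the latter for every strongly $F$-regular complete intersection whose Frobenius splitting ideals define smoothable schemes, and we construct the smoothings. The inequality for arbitrary klt singularities remains open.
\end{abstract}
\maketitle
\footnotetext[0]{Mathematics Subject Classification 2020: Primary 13A35; Secondary 13D40, 14B05, 14C05.}

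\section{Introduction}

In this article, we compare two volumes attached to a singularity. The first is the \textit{$F$-signature} $s(R)$ of a local ring of characteristic $p>0$, which counts splittings of the iterates of Frobenius \cite{HL}, \cite{Tucker}. The second is the \textit{normalized volume} $\nvol(x,X)$ of a complex klt singularity \cite{Li}. For the quotient of a $d$-dimensional smooth germ by a finite group $G$ acting freely in codimension one, both $\nvol/d^d$ and the $F$-signature in large characteristic equal $1/|G|$.

In general the two numbers differ. For $xy+zw=0$ they are $16/27$ and $2/3$ respectively. What is expected is the inequality
\begin{equation}\label{the inequality}
\liminf_{p\to\infty}\, s(R_p)\ \geq\ \frac{\nvol(x,X)}{d^d},
\end{equation}
where the $R_p$ are the reductions of $\mathcal O_{X,x}$. The problem of comparing these invariants goes back to \cite{LLX} and \cite{MPST}; see also \cite{LP} and \cite{XZ}.

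The natural intermediary is the \textit{$F$-volume} $\Fvol(R)$, recalled in Definition \ref{F-volume}. Trung and Truong \cite{TT} recently proved that $\Fvol(R_p)$ tends to $\nvol(x,X)$, and deduced a lower bound for the $F$-signature. However, the general comparisons between $F$-signature and $F$-volume (see \cite{LLX}, \cite{LP}) lose a factor depending on the dimension, so they do not give \eqref{the inequality}. In another direction, limit $F$-signatures have been computed for diagonal hypersurfaces and simple singularities \cite{CSTZ}, \cite{CR}. We obtain the sharp constant without computing either side of \eqref{the inequality}. Our starting point is a criterion in terms of the Frobenius splitting ideals $I_e(R)$; see Theorem \ref{criterion}.

\medskip
\noindent\textbf{Theorem A:} Let $R$ be the local ring at a closed point of a $d$-dimensional complete intersection over an algebraically closed field of characteristic $p$. Suppose that $R$ is strongly $F$-regular and that the finite algebra $R/I_e(R)$ is smoothable for infinitely many $e$. Then $s(R)\geq \Fvol(R)/d^d$.
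\medskip

The algebras $R/I_e(R)$ are Gorenstein. Gorenstein algebras of embedding dimension at least four need not be smoothable, so the hypothesis has to be verified. Call a power series \textit{tree-like} if it is built from the variables, each used once, by repeated substitution into arbitrary power series in two variables (see Definition \ref{tree-like}). For instance, $g_1(x_1,y_1)+\dots+g_r(x_r,y_r)$ is tree-like for all $g_i$ without constant term. Our main result is the following; see Theorem \ref{the main theorem} and Corollary \ref{characteristic zero}.

\medskip
\noindent\textbf{Theorem B:} Let $f_1,\dots,f_4$ be tree-like polynomials in disjoint sets of variables and let $h$ be any polynomial in three variables with $h(0)=0$. Consider the $d$-dimensional hypersurface singularity
$$h(f_1,f_2,f_3)+f_4=0$$
at the origin.
\begin{enumerate}
\item In any characteristic $p>0$, if its local ring $R$ is strongly $F$-regular, then $s(R)\geq\Fvol(R)/d^d$.
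\item Over $\mathbb C$, if it is klt, then \eqref{the inequality} holds.
\end{enumerate}
The same conclusions hold for every hypersurface singularity of corank at most three, assuming $p\neq2$ in (1).
\medskip

The singularities in Theorem B need not be isolated or weighted homogeneous, and their coefficients need not be general. They include all Brieskorn--Pham singularities and all sums of monomials in disjoint sets of variables. The constant $d^d$ is optimal within this class in every dimension; see Example \ref{sharpness}. Theorem \ref{complete intersections} extends the result to a family of complete intersections.

Following Han and Monsky \cite{HM}, we study a polynomial through the Jordan blocks of its action on $k[x_1,\dots,x_n]/(x_1^q,\dots,x_n^q)$. Their decomposition concerns modules, whereas Theorem A requires control of algebras. We show that the Jordan decomposition can be realized by a flat deformation of the algebra, in which each block becomes a separate curvilinear point. The main step is Theorem \ref{planar}, which does this for an arbitrary element of a finite complete intersection in the plane.

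We do not prove \eqref{the inequality} for all klt singularities, or for all hypersurfaces. Question \ref{question} records a statement that would give it for all complete intersections.

\begin{notation}
Throughout, $k$ is an algebraically closed field. Whenever Frobenius is mentioned, $k$ has characteristic $p>0$ and $q=p^e$. We put $A=k[x_1,\dots,x_n]$ and $\m=(x_1,\dots,x_n)$. Length is denoted by $\lambda$ and Hilbert--Samuel multiplicity by $\operatorname{mult}$. A \textit{finite algebra} is a commutative $k$-algebra of finite dimension, possibly zero. The \textit{rank} of an element of a finite algebra is the rank of multiplication by it.
\end{notation}

\section{Background material}

This section collects the results from the literature that enter our proofs.

\subsection{$F$-signature and $F$-volume}
Let $R=A_\m/(g_1,\dots,g_c)$ be a complete intersection of dimension $d=n-c\geq1$, where $g_i\in\m$. Set $g=g_1\cdots g_c$. The \textit{splitting ideal} $I_e(R)$ consists of those $z\in R$ for which the map $R\to F^e_*R$, $1\mapsto F^e_*z$, does not split. By \cite{Fedder} and \cite{AE}, its preimage in $A$ is
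\begin{equation}\label{Fedder}
I_e=(\m^{[q]}:g^{q-1}).
\end{equation}
The algebra $R/I_e(R)$ depends only on the completion of $R$, and \eqref{Fedder} also holds for presentations by power series. The \textit{$F$-signature} is
$$s(R)=\lim_{e\to\infty}\frac{\lambda(A/I_e)}{q^d};$$
the limit exists by \cite{Tucker}.

\begin{definition}\label{F-volume}
Let $R$ be strongly $F$-regular. The \textit{$F$-pure threshold} $\fpt(\mathfrak a)$ of an $\m$-primary ideal $\mathfrak a\subseteq R$ is the supremum of the $\tau\geq0$ such that $\mathfrak a^{\lfloor \tau(q-1)\rfloor}\not\subseteq I_e(R)$ for all large $e$ \cite{TW}. The \textit{$F$-volume} of $R$ is
$$\Fvol(R)=\inf_{\mathfrak a}\ \fpt(\mathfrak a)^d\operatorname{mult}(\mathfrak a),$$
where $\mathfrak a$ runs over the $\m$-primary ideals \cite{LLX}, \cite{LP}.
\end{definition}

A strongly $F$-regular local ring is a domain, so the next result applies to it.

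\begin{theorem}[see \cite{Cutkosky}]\label{volume equals multiplicity}
Let $R$ be the local ring of a $d$-dimensional variety over $k$ at a closed point. Let $(J_r)_{r\geq1}$ be ideals primary to the maximal ideal, with $J_rJ_{r'}\subseteq J_{r+r'}$. Then
$$\lim_{r\to\infty}\frac{\operatorname{mult}(J_r)}{r^d}=\lim_{r\to\infty}\frac{d!\,\lambda(R/J_r)}{r^d}.$$
\end{theorem}

\subsection{Normalized volume}\label{reduction}
Let $x\in X$ be a complex klt singularity of dimension $d$. By \cite{Liu}, its normalized volume is the infimum of $\operatorname{lct}(\mathfrak a)^d\operatorname{mult}(\mathfrak a)$ over the ideals $\mathfrak a$ primary to the maximal ideal. Choose a model of $x\in X$ over a finitely generated subring $\Lambda\subset\mathbb C$. For a closed point $\sigma\in\operatorname{Spec}\Lambda$, let $R_\sigma$ be the local ring of the geometric fibre over $\sigma$ at the reduction of $x$. It is strongly $F$-regular for all $\sigma$ in a dense open set \cite{Hara}.

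\begin{theorem}[Trung--Truong \cite{TT}]\label{Trung-Truong}
For every $\varepsilon>0$ there is a dense open subset $U\subseteq\operatorname{Spec}\Lambda$ such that $|\Fvol(R_\sigma)-\nvol(x,X)|<\varepsilon$ for all closed points $\sigma\in U$.
\end{theorem}

We use this theorem only to pass to characteristic zero.

\subsection{Degenerations of finite algebras}\label{degenerations}
The commutative unital algebra structures on $k^N$, together with a list of $r\geq0$ marked elements, form an affine scheme of finite type. The orbits of $GL_N$ on it are the isomorphism classes of marked algebras. We write
$$(B,b_1,\dots,b_r)\preceq(B',b'_1,\dots,b'_r)$$
if the first marked algebra lies in the closure of the orbit of the second. This relation is transitive.

By the valuative description of closures, the relation holds if and only if there is a marked algebra, finite and free over $V=k[[t]]$, whose special fibre is the first marked algebra and whose generic fibre is the base change of the second to $K=k((t))$. In particular, $\preceq$ is compatible with direct products, with tensor products, and with replacing the marked elements by polynomials in them. A finite algebra $B$ of dimension $N$ is \textit{smoothable} if $B\preceq k^N$.

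\begin{lemma}\label{annihilator}
Suppose that $(B,b)\preceq(B',b')$ and that $b$ and $b'$ have the same rank. Then $B/(0:b)\preceq B'/(0:b')$. Further marked elements may be carried along to the quotients.
\end{lemma}
\begin{proof}
Let $(\mathcal B,\beta)$ be a family over $V$ as above and let $\rho$ be the common rank. The algebra $\mathcal B/(0:\beta)$ is isomorphic to $\beta\mathcal B$ as a $V$-module, so it is free of rank $\rho$. Its generic fibre is the base change of $B'/(0:b')$. Its special fibre surjects onto $B/(0:b)$, and both have dimension $\rho$.
\end{proof}

\subsection{Gorenstein algebras of small embedding dimension}\label{Gorenstein}
Let $B$ be a finite local Gorenstein algebra and let $b\in B$ be non-zero. Then $B/(0:b)\cong bB$ has a simple socle, so it is again Gorenstein. By a theorem of Serre, a finite Gorenstein quotient of $k[[x,y]]$ is a complete intersection \cite[Corollary 21.20]{Eisenbud}.

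The next result is due to Kleppe \cite{Kleppe}. We recall the argument to make clear that it works in every characteristic.

\begin{theorem}\label{three variables}
A finite local Gorenstein algebra of embedding dimension at most three is smoothable.
\end{theorem}
\begin{proof}
By \cite{BE}, the algebra is defined at the origin of $\Aff^3$ by the submaximal Pfaffians of an alternating matrix $\Phi$ of odd size. After clearing denominators, $\Phi$ has polynomial entries. In the space of alternating matrices, these Pfaffians define a Cohen--Macaulay variety $Y$ of codimension three.

Let $\mathbb L$ be the vector space of alternating matrices whose entries have degree at most one. For each $P\in\Aff^3$, the value and first derivatives of $\Phi+L$ at $P$ can be prescribed arbitrarily by choosing $L\in\mathbb L$. So the pairs $(P,L)$ such that $\Phi+L$ meets $Y$ at $P$, either in a singular point or non-transversally, have codimension at least four in $\Aff^3\times\mathbb L$. Their image lies in a proper closed subset of $\mathbb L$. Choose $L$ outside this subset.

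The Pfaffians of $\Phi+tL$ define a one dimensional Cohen--Macaulay quotient of $V[[x_1,x_2,x_3]]$ in which $t$ is a parameter. It is finite and free over $V$, and its generic fibre is \'etale. That fibre splits after a finite extension of $K$.
\end{proof}

\begin{theorem}\label{Hilbert scheme}
\begin{enumerate}
\item (see \cite{Fogarty}) The Hilbert scheme $\Hilb^N(\Aff^2)$ is smooth and irreducible of dimension $2N$.
\item (see \cite{Briancon}, and \cite{Premet} in arbitrary characteristic) The subschemes of $\Aff^2$ of length $N\geq1$ supported at a given point form a variety of dimension $N-1$.
\end{enumerate}
\end{theorem}

\section{Bounds on the $F$-volume from smoothable schemes}

In this section, $R=A_\m/(g_1,\dots,g_c)$ is a strongly $F$-regular complete intersection of dimension $d$, and $g=g_1\cdots g_c$. We prove the following form of Theorem A.

\begin{theorem}\label{criterion}
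Let $I\subseteq A$ be an $\m$-primary ideal such that $(g_1,\dots,g_c)\subseteq I\subseteq I_e$ and $A/I$ is smoothable. Then
$$\frac{\Fvol(R)}{d^d}\leq\frac{\lambda(A/I)}{q^d}.$$
In particular, if $A/I_e$ is smoothable for infinitely many $e$, then $s(R)\geq\Fvol(R)/d^d$.
\end{theorem}

\begin{remark}
Since $g_ig^{q-1}$ is a multiple of $g_i^q$, each $g_i$ belongs to $I_e$. So the last assertion is the case $I=I_e$ of the first.
\end{remark}

The proof has two steps. We first deform $R$ along with $A/I$, so that the points of the smoothing are smooth points of the deformed variety. We then take flat limits of the powers of the ideal of these points. Passing to limits of ideals of points is the basic device of border apolarity \cite{BB}, and the comparison of ordinary and Frobenius powers at a smooth point is the pigeonhole argument used in \cite{HH}.

\begin{lemma}\label{deforming the equations}
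Let $I$ be as in Theorem \ref{criterion} and set $N=\lambda(A/I)$. There are an ideal $\mathcal I\subseteq V[x_1,\dots,x_n]$ and elements $G_1,\dots,G_c\in\mathcal I$ with the following properties.
\begin{enumerate}
\item The algebra $V[x]/\mathcal I$ is finite and free over $V$. Modulo $t$, the ideal $\mathcal I$ reduces to $I$ and $G_i$ reduces to $g_i$.
\item The ideal $\mathfrak p=\mathcal IK[x]$ is the ideal of $N$ distinct $K$-rational points.
\item The differentials of $G_1,\dots,G_c$ are linearly independent at each of these points.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a finite free $V$-algebra $\mathcal B$ with special fibre $A/I$ and generic fibre $K^N$. By Nakayama's lemma, lifts of the $x_j$ generate $\mathcal B$. Let $\mathcal I$ be the kernel of the resulting map $V[x]\to\mathcal B$. It reduces to $I$, so each $g_i$ has a lift $G'_i\in\mathcal I$.

By the Chinese remainder theorem, there are $H_1,\dots,H_c\in\mathfrak p$ with independent differentials at all $N$ points. Multiplying by a power of $t$, we may assume $H_i\in\mathcal I$. At each point, some maximal minor of the Jacobian matrix of the $G'_i+\tau H_i$ is a non-zero polynomial in $\tau$. Hence $G_i=G'_i+t^lH_i$ works for all large $l$.
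\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{criterion}:}]
We keep the notation of Lemma \ref{deforming the equations} and put $G=G_1\cdots G_c$. For $r\geq1$ set
$$\mathcal J_r=\bigl(\mathfrak p^r+(G_1,\dots,G_c)\bigr)\cap V[x],$$
and let $J_r$ be the image of $\mathcal J_r$ in $A$. Then $J_rJ_{r'}\subseteq J_{r+r'}$ and $I^r+(g_1,\dots,g_c)\subseteq J_r\subseteq I$.

The $V$-module $V[x]/\mathcal J_r$ is torsion free. It is finite, being a quotient of $V[x]/\mathcal I^r$, and is therefore free. Its generic fibre consists of $N$ fat points of order $r$, placed at smooth points of a $d$-dimensional scheme. Thus
$$\lambda(R/J_rR)=N\binom{r+d-1}{d}.$$
By Theorem \ref{volume equals multiplicity},
\begin{equation}\label{multiplicity of the limit}
\lim_{r\to\infty}\frac{\operatorname{mult}(J_rR)}{r^d}=N.
\end{equation}

We next bound the $F$-pure thresholds. Let $q'=p^{e'}$. At each of the $N$ points, extend $G_1,\dots,G_c$ by $y_1,\dots,y_d$ to a regular system of parameters. Locally, $\mathfrak p^{dq'}$ lies in $(G_1,\dots,G_c,y_1^{q'},\dots,y_d^{q'})$. Since $G^{q'-1}G_i$ is a multiple of $G_i^{q'}$, we get
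$$G^{q'-1}\mathcal J_{dq'}\subseteq\mathfrak p^{[q']}\cap V[x].$$
Frobenius is flat on the regular ring $V[x]$ \cite{Kunz}, so
$$(\mathcal I^{[q']}:t^{q'})=(\mathcal I:t)^{[q']}=\mathcal I^{[q']}.$$
Therefore $\mathfrak p^{[q']}\cap V[x]=\mathcal I^{[q']}$. Reducing modulo $t$ gives $g^{q'-1}J_{dq'}\subseteq I^{[q']}$. As $I\subseteq I_e$, it follows that
$$g^{qq'-1}J_{dq'}\subseteq(g^{q-1}I)^{[q']}\subseteq\m^{[qq']}.$$
By \eqref{Fedder}, this says $J_{dq'}\subseteq I_{e+e'}$. Hence $J_r^{\lceil dq'/r\rceil}\subseteq I_{e+e'}$ for all $e'$, and so $\fpt(J_rR)\leq d/(rq)$. Consequently
$$\Fvol(R)\leq\frac{d^d}{q^d}\cdot\frac{\operatorname{mult}(J_rR)}{r^d}$$
for every $r$. Now let $r$ tend to infinity and apply \eqref{multiplicity of the limit}.
\end{proof}

\section{Jordan smoothability in embedding dimension two}

In this section the characteristic of $k$ is arbitrary. For a partition $\pi=(a_1,\dots,a_l)$, put
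$$C_\pi=k[u]/(u^{a_1})\times\dots\times k[u]/(u^{a_l}).$$
Let $f$ be a nilpotent element of a finite algebra $B$. Its \textit{Jordan type} is the partition $\pi$ such that $B\cong C_\pi$ as $k[u]$-modules, where $u$ acts on $B$ through $f$.

\begin{definition}
The pair $(B,f)$ is \textit{Jordan smoothable} if $(B,f)\preceq(C_\pi,u)$, where $\pi$ is the Jordan type of $f$.
\end{definition}

Our aim is the following result.

\begin{theorem}\label{planar}
Let $B$ be a finite Gorenstein quotient of $k[[x,y]]$ and let $h$ be any element of its maximal ideal. Then $(B,h)$ is Jordan smoothable.
\end{theorem}

\begin{remark}\label{closedness}
A direct product of Jordan smoothable pairs is Jordan smoothable. Also, suppose that a marked algebra is finite and free over $V$, that its two fibres have the same Jordan type $\pi$, and that its geometric generic fibre is Jordan smoothable. Then so is its special fibre. Indeed, the orbit closure of $(C_\pi,u)$ is defined over $k$, and its formation commutes with extension of the field.
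\end{remark}

We first treat the case where $h$ is a coordinate. In general, we write the equations of $B$ as a product of $2\times2$ matrices of determinant $h$, and deform these matrices over a smoothing of the curve $h=0$. The proof of the first lemma adapts a classical argument on pairs of commuting matrices; see \cite{Guralnick}.

\begin{lemma}\label{coordinate}
If a finite algebra $B$ is generated by a nilpotent element $f$ and one further element $z$, then $(B,f)$ is Jordan smoothable.
\end{lemma}
\begin{proof}
Let $N=\dim B$, and let $T$ and $Z$ be the operators of multiplication by $f$ and $z$. Decompose $B$ into Jordan blocks for $T$, say $l$ of them, and let $D$ act on these blocks by distinct scalars. For $\tau\in k$, the operator $Z_\tau=(1-\tau)Z+\tau D$ commutes with $T$.

Choose $N$ monomials $f^iz^j$ forming a basis of $B$. For $\tau$ in an open neighbourhood of $0$, the corresponding vectors $T^iZ_\tau^j(1)$ are still a basis. For such $\tau$, evaluation at $1$ identifies the commutative algebra $B_\tau=k[T,Z_\tau]$ with the vector space $B$. So the $(B_\tau,T)$ form an algebraic family of marked algebras, with $(B_0,T)\cong(B,f)$.

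Having fewer than $l$ distinct eigenvalues is a closed condition, and it fails at $\tau=1$. So for general $\tau$, the operator $Z_\tau$ has at least $l$ generalized eigenspaces. They are stable under $T$, hence each is a single Jordan block. The projections onto them lie in $B_\tau$, and together with $T$ they generate a copy of $C_\pi$. Comparing dimensions, $(B_\tau,T)\cong(C_\pi,u)$.
\end{proof}

For the rest of the section, $O=k[[x,y]]$ and $B=O/\mathfrak b_0$ is Gorenstein. We represent $h$ by a non-zero polynomial. Put $\mathfrak b_j=(\mathfrak b_0:h^j)$, and let $r$ be the least integer with $\mathfrak b_r=O$. Such chains of colon ideals also underlie the work of Monsky and Teixeira \cite{MT}.

\begin{lemma}\label{factorization}
There are column vectors $v_0,\dots,v_r\in O^2$ and $2\times2$ matrices $M_1,\dots,M_r$ over $O$ such that the entries of $v_j$ generate $\mathfrak b_j$, $v_r=(1,0)^{T}$, and
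$$v_{j-1}=M_jv_j,\qquad\det M_j=h\qquad(1\leq j\leq r).$$
The four entries of each $M_j$ have no common factor.
\end{lemma}
\begin{proof}
By Subsection \ref{Gorenstein}, each $\mathfrak b_j$ with $j<r$ is generated by a regular sequence of length two. Suppose that $v_{j-1}=(P,Q)^T$ has been chosen.

If $j=r$, then $h\in(P,Q)$. We take $v_{r-1}$ as the first column of $M_r$ and choose the second column so that the determinant is $h$.

If $j<r$, choose generators $v_j=(P',Q')^T$ of $\mathfrak b_j$ and a matrix $M$ with $v_{j-1}=Mv_j$. By \cite[Corollary 2.3.10]{BH},
$$(\mathfrak b_{j-1}:\mathfrak b_j)=\mathfrak b_{j-1}+(\det M).$$
On the other hand, $\mathfrak b_j=(\mathfrak b_{j-1}:h)$ and $O/\mathfrak b_{j-1}$ is Gorenstein, so the left hand side is $\mathfrak b_{j-1}+(h)$. Thus $\det M$ is a unit multiple of $h$ modulo $\mathfrak b_{j-1}$. After rescaling $P'$ and the first column of $M$ by mutually inverse units, we can write $h-\det M=c_1Q-c_2P$. Put
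$$M_j=M+\begin{pmatrix}c_1\\ c_2\end{pmatrix}\begin{pmatrix}Q'&-P'\end{pmatrix}.$$
Then $M_jv_j=v_{j-1}$ and $\det M_j=\det M+c_1Q-c_2P=h$.

Finally, a common factor of the entries of $M_j$ would divide both $P$ and $Q$, which are coprime.
\end{proof}

The triples $(c_0,c_1,c_2)$ for which the curve $h+c_0+c_1x+c_2y=0$ is singular form the image of the map
$$\Aff^2\to\Aff^3,\qquad(x,y)\mapsto(-h+xh_x+yh_y,\,-h_x,\,-h_y).$$
Fix a triple outside the closure of this image and set
$$H=h+t(c_0+c_1x+c_2y).$$
The curve $H=0$ is then smooth over $k(t)$. The next lemma rests on a dimension count of the kind used for plane curves in \cite{AIK}.

\begin{lemma}\label{lifting matrices}
Let $M$ be a $2\times2$ matrix over $O$ with determinant $h$, whose entries have no common factor. There are a discrete valuation ring $V'$, finite over $V$, and a lift $\mathcal M$ of $M$ to $V'[[x,y]]$ with $\det\mathcal M=H$.
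\end{lemma}
\begin{proof}
For each prime factor of $h$ in $O$, the row vectors $w\in k^2$ such that this factor divides both entries of $wM$ form a proper subspace. Any common factor of the entries of a row of $M$ divides $h$. So, after multiplying on the left by an element of $SL_2(k)$, we may assume that
$$M=\begin{pmatrix}a&b\\ c&d\end{pmatrix}$$
with $a$ and $b$ coprime. If $a$ or $b$ is a unit, it is enough to modify $d$ or $c$. Otherwise $(a,b)$ defines a subscheme $Z\subset\Aff^2$ of some length $N\geq1$, supported at the origin, on which $h$ vanishes.

Let $W\subseteq\Hilb^N(\Aff^2)\times\Aff^1$ be the locus of pairs $(Z',t)$ such that $H$ vanishes on $Z'$. It is the zero locus of a section of a vector bundle of rank $N$. By Theorem \ref{Hilbert scheme}(1), every component of $W$ has dimension at least $N+1$. The fibre over $t=0$ consists of subschemes of the curve $h=0$. By Theorem \ref{Hilbert scheme}(2), those supported at exactly $i$ points form a family of dimension at most $i+(N-i)=N$. So no component of $W$ lies over $t=0$.

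Hence there is an irreducible curve in $W$ through $(Z,0)$ on which $t$ is non-constant. Normalizing and completing it, we get $V'$ and a flat deformation of $Z$ over $V'$ on which $H$ vanishes. By flatness and Nakayama's lemma, its ideal in $V'[[x,y]]$ is generated by lifts $\tilde a,\tilde b$ of $a,b$. Write $H=\tilde a\tilde d-\tilde b\tilde c$. Since $a,b$ is a regular sequence, the reduction of $(\tilde c,\tilde d)$ differs from $(c,d)$ by a multiple of $(a,b)$. Subtracting a suitable multiple of $(\tilde a,\tilde b)$, we make $(\tilde c,\tilde d)$ a lift of $(c,d)$. These two rows form $\mathcal M$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{planar}:}]
Apply Lemma \ref{lifting matrices} to the matrices of Lemma \ref{factorization}. Enlarging $V'$, we may assume that all the lifts $\mathcal M_j$ are defined over the same $V'$, which is again a power series ring over $k$. Set
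$$\tilde v_j=\mathcal M_{j+1}\cdots\mathcal M_r\,(1,0)^T,$$
and let $\mathcal B_j$ be the quotient of $V'[[x,y]]$ by the entries of $\tilde v_j$. Then $\mathcal B_r=0$. For $j<r$, the entries of $\tilde v_j$ lift the regular sequence $v_j$. So $\mathcal B_j$ is finite and free over $V'$, of rank $\lambda(O/\mathfrak b_j)$. This number is the rank of $h^j$ on $B$.

Multiplying $\tilde v_0=\mathcal M_1\cdots\mathcal M_j\tilde v_j$ by the adjugate matrix shows that the entries of $H^j\tilde v_j$ vanish in $\mathcal B_0$. So multiplication by $H^j$ on $\mathcal B_0$ factors through $\mathcal B_j$, and its generic rank is at most the rank of $h^j$ on $B$. The opposite inequality holds by semicontinuity. Therefore $H$ is nilpotent in $\mathcal B_0$, and both fibres of $(\mathcal B_0,H)$ have the same Jordan type.

The algebra $\mathcal B_0$ is generated by $x$ and $y$ over $V'$. Its geometric generic fibre is thus a finite subscheme of the plane, supported on the smooth curve $H=0$. At each point of the support, $H$ is one of two local coordinates. By Lemma \ref{coordinate}, every local factor of this fibre, marked by $H$, is Jordan smoothable. Remark \ref{closedness} now shows that $(B,h)$ is Jordan smoothable.
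\end{proof}

\section{$F$-signature of hypersurfaces and complete intersections}

We now combine the two preceding sections.

\begin{definition}\label{tree-like}
\textit{Tree-like} power series on finite sets of variables are defined recursively.
\begin{enumerate}
\item The series $0$ is tree-like on the empty set, and a variable $x$ is tree-like on $\{x\}$.
\item Let $f'$ and $f''$ be tree-like on disjoint sets, and let $h\in k[[u,v]]$ satisfy $h(0)=0$. Then $h(f',f'')$ is tree-like on the union of the two sets.
\end{enumerate}
If every $h$ used is a polynomial, we speak of a \textit{tree-like polynomial}.
\end{definition}

\begin{theorem}\label{the main theorem}
Let $R$ be the local ring of a $d$-dimensional hypersurface over $k$ at a closed point. Assume that $R$ is strongly $F$-regular and that
$$\widehat R\cong k[[x_1,\dots,x_n]]/\bigl(h(f_1,f_2,f_3)+f_4\bigr).$$
Here $h\in k[[u_1,u_2,u_3]]$ satisfies $h(0)=0$, and the $f_i$ are tree-like on four disjoint, possibly empty, sets whose union is $\{x_1,\dots,x_n\}$. Then $R/I_e(R)$ is smoothable for every $e\geq1$. Consequently,
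$$\frac{\lambda(R/I_e(R))}{q^d}\geq\frac{\Fvol(R)}{d^d}\quad\text{for every }e,\qquad\text{and}\qquad s(R)\geq\frac{\Fvol(R)}{d^d}.$$
\end{theorem}

\begin{example}
Every power series in at most two variables without constant term is tree-like. Sums and products of tree-like series in disjoint variables are tree-like, and so are their powers. Thus the theorem applies to $x_1^{a_1}+\dots+x_n^{a_n}$, to sums of monomials in disjoint variables, and to
$$h(z_1,z_2,z_3)+g_1(x_1,y_1)+\dots+g_r(x_r,y_r)$$
for arbitrary $h$ and $g_i$ vanishing at the origin.
\end{example}

The proof starts with an induction along the tree.

\begin{proposition}\label{induction}
If $f$ is tree-like on $\{x_1,\dots,x_n\}$, then $(A/\m^{[q]},f)$ is Jordan smoothable.
\end{proposition}
\begin{proof}
The two initial cases of Definition \ref{tree-like} give pairs of the form $(C_\pi,u)$. Let $f=h(f',f'')$. Since $f'$ and $f''$ are nilpotent modulo $\m^{[q]}$, we may truncate $h$ to a polynomial. Write $A/\m^{[q]}=B'\otimes_kB''$ according to the two sets of variables, and let $\pi',\pi''$ be the Jordan types of $f'$ on $B'$ and of $f''$ on $B''$. By induction,
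$$(B'\otimes B'',f)\ \preceq\ \bigl(C_{\pi'}\otimes C_{\pi''},h(u,v)\bigr)=\prod_{a,b}\Bigl(\frac{k[u,v]}{(u^a,v^b)},h\Bigr),$$
where $a$ and $b$ run over the parts of $\pi'$ and $\pi''$. The algebras $B'\otimes B''$ and $C_{\pi'}\otimes C_{\pi''}$ are isomorphic as $k[u,v]$-modules, so the two marked elements have the same Jordan type. Each factor on the right is Jordan smoothable by Theorem \ref{planar}. We conclude by transitivity of $\preceq$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{the main theorem}:}]
Fix $q$, truncate $h$ modulo $(u_1^q,u_2^q,u_3^q)$, and put $\phi=h(u_1,u_2,u_3)+u_4$. Write $B=A/\m^{[q]}=B_1\otimes\dots\otimes B_4$ according to the four sets of variables. Let $\pi_i$ be the Jordan type of $f_i$ on $B_i$. Since $f_i^q=0$ in $B_i$, every part of $\pi_i$ is at most $q$.

Set $C=C_{\pi_1}\otimes\dots\otimes C_{\pi_4}$. By Proposition \ref{induction},
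$$\bigl(B,\phi(f_1,\dots,f_4)^{q-1}\bigr)\preceq(C,\phi^{q-1}).$$
As $B\cong C$ as $k[u_1,\dots,u_4]$-modules, the two marked elements have the same rank. By \eqref{Fedder} and Lemma \ref{annihilator},
$$R/I_e(R)\ \preceq\ C/(0:\phi^{q-1}).$$

The algebra on the right is a product of algebras $D/(0:\phi^{q-1})$, where
$$D=k[u_1,\dots,u_4]/(u_1^{a_1},\dots,u_4^{a_4}),\qquad a_i\leq q.$$
Each factor is Gorenstein or zero. Moreover $\phi^q=0$ in $D$, so $\phi\in(0:\phi^{q-1})$. Hence $u_4=-h(u_1,u_2,u_3)$ in the factor, and its embedding dimension is at most three. By Theorem \ref{three variables}, every factor is smoothable. So $R/I_e(R)$ is smoothable, and the inequalities follow from Theorem \ref{criterion}.
\end{proof}

The \textit{corank} of $f\in\m^2$ is $n$ minus the rank of its Hessian matrix at the origin.

\begin{corollary}\label{corank}
Let $p\neq2$ and let $f\in\m^2$ have corank at most three. If $R=A_\m/(f)$ is strongly $F$-regular, then $s(R)\geq\Fvol(R)/d^d$.
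\end{corollary}
\begin{proof}
By the formal splitting lemma, a change of coordinates takes $f$ to
$$h(x_1,\dots,x_r)+x_{r+1}^2+\dots+x_n^2,$$
where $r\leq3$ is the corank. So Theorem \ref{the main theorem} applies.
\end{proof}

\begin{corollary}\label{characteristic zero}
Let $f\in\mathbb C[x_1,\dots,x_{d+1}]$ define a klt singularity $0\in X$. Assume that $f$ has corank at most three, or that $f=h(f_1,f_2,f_3)+f_4$ with $h$ a polynomial and the $f_i$ tree-like polynomials in disjoint sets of variables. Take a model as in Subsection \ref{reduction}, over a ring $\Lambda$ containing the coefficients of all the polynomials involved. Then for every $\varepsilon>0$ there is a dense open subset $U\subseteq\operatorname{Spec}\Lambda$ such that
$$s(R_\sigma)\geq\frac{\nvol(0,X)}{d^d}-\varepsilon$$
for all closed points $\sigma\in U$. That is, \eqref{the inequality} holds for $X$.
\end{corollary}
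\begin{proof}
Over a dense open set, $R_\sigma$ is strongly $F$-regular, the characteristic is odd, and the Hessian matrix keeps its rank. The reduction of a tree-like polynomial is tree-like. Variables which do not occur can be added to the set of $f_4$ by using the series $u$ in Definition \ref{tree-like}(2). So $s(R_\sigma)\geq\Fvol(R_\sigma)/d^d$ by Theorem \ref{the main theorem} or Corollary \ref{corank}. Now apply Theorem \ref{Trung-Truong}.
\end{proof}

\begin{example}\label{sharpness}
Let $d\geq2$. The hypersurface $x_1x_2=x_3^l$ in $\Aff^{d+1}$ has a tree-like equation. It is the quotient of $\Aff^d$ by a cyclic group of order $l$ acting freely in codimension one, so both sides of \eqref{the inequality} equal $1/l$. The quadric $x_1x_2+x_3x_4=0$, which is also tree-like, shows that the inequality can be strict.
\end{example}

Theorem \ref{planar} applies to every Gorenstein algebra in the plane, so we may also impose an equation at each vertex of the tree. Define a \textit{tree-like system} $(E,f)$, where $E$ is a finite list of power series, as follows. The initial systems are the series of Definition \ref{tree-like}(1), with $E$ empty. Given systems $(E',f')$ and $(E'',f'')$ on disjoint sets of variables, choose $h,\gamma\in k[[u,v]]$ without constant term. Put $f=h(f',f'')$, and let $E$ be the concatenation of $E'$ and $E''$, with or without the additional member $\gamma(f',f'')$.

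\begin{theorem}\label{complete intersections}
Let $(E_1,f_1),\dots,(E_4,f_4)$ be tree-like systems on disjoint sets whose union is $\{x_1,\dots,x_n\}$, and let $h\in k[[u_1,u_2,u_3]]$ satisfy $h(0)=0$. Let $R$ be the strongly $F$-regular local ring of a complete intersection over $k$ at a closed point. Assume that the members of the $E_i$, together with $h(f_1,f_2,f_3)+f_4$, form a regular sequence defining $\widehat R$. Then the conclusions of Theorem \ref{the main theorem} hold for $R$.
\end{theorem}
\begin{proof}
For a tree-like system $(E,f)$, let $B$ be the polynomial ring in its variables modulo their $q$-th powers, and put
$$B_E=B\Big/\Bigl(0:\prod_{z\in E}z^{q-1}\Bigr).$$
We claim that $(B_E,f)$ is Jordan smoothable. If no equation is added at the last step, then $B_E=B_{E'}\otimes B_{E''}$ and the proof of Proposition \ref{induction} applies. Otherwise $B_E$ is the quotient of $B_{E'}\otimes B_{E''}$ by the annihilator of $\gamma(f',f'')^{q-1}$. By induction and Lemma \ref{annihilator},
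$$(B_E,f)\ \preceq\ \prod_{a,b}\bigl(D_{a,b}/(0:\gamma^{q-1}),\,h\bigr),\qquad D_{a,b}=k[u,v]/(u^a,v^b),$$
where now $h$ is the series with $f=h(f',f'')$, and $a,b$ run over the parts of the Jordan types of $f'$ and $f''$. The two sides are isomorphic as $k[u,v]$-modules, so their Jordan types agree. Every non-zero factor on the right is Gorenstein, and the claim follows from Theorem \ref{planar}.

By \eqref{Fedder}, $R/I_e(R)$ is the quotient of $B_{E_1}\otimes\dots\otimes B_{E_4}$ by the annihilator of the $(q-1)$-th power of the last equation. So the proof of Theorem \ref{the main theorem} applies with $B_{E_i}$ in place of $B_i$.
\end{proof}

For example, this covers the strongly $F$-regular complete intersections $g_1=g_2=\dots=g_r$, where the $g_i$ are tree-like polynomials in disjoint sets of variables.

Our smoothings use the smoothness of the Hilbert scheme of points in the plane and the structure of Gorenstein ideals of height three. Neither has an analogue in higher embedding dimension. Theorem \ref{criterion}, however, needs less than the smoothability of $A/I_e$. A positive answer to the following question would give \eqref{the inequality} for all klt complete intersections.

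\begin{question}\label{question}
Let $R=A_\m/(g_1,\dots,g_c)$ be a strongly $F$-regular complete intersection of dimension $d$. Are there $\m$-primary ideals $I'_e$ with $(g_1,\dots,g_c)\subseteq I'_e\subseteq I_e$, such that $A/I'_e$ is smoothable and $\lambda(I_e/I'_e)=o(q^d)$?
\end{question}

\end{document}
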